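# Undamped oscillations of piezoelectric plates and rods with nonconvex Preisach hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study piezoelectric structures in which Preisach hysteresis is the only dissipative mechanism. The loops may be nonconvex and the data are arbitrary of finite energy. The main hypothesis is an arbitrarily small positive lower bound on the Preisach density. For flexural oscillations of beams and plates we prove the existence of global weak solutions. At almost every material point the electric field is continuous in time and the Preisach law holds in its classical form, and the energy balance is exact. For longitudinal oscillations of a rod, where shocks can occur, we show that the vanishing viscosity limit obeys the Preisach flow rule outside the shocks and that all additional dissipation is concentrated on them. The main tool is a formula for the work done along memory histories of finite dissipation.

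## 1 Introduction

Piezoceramic actuators, transducers and energy harvesters often operate at field strengths where the polarization shows pronounced hysteresis. Preisach operators describe this well, minor loops included, and Kaltenbacher and Krejčí [11] have built them into a thermodynamically consistent electromechanical law. To solve the resulting equation of motion, they added a viscous stress. Without it, one faces a quasilinear equation in which hysteresis acts on the highest derivatives. The Preisach operator needs inputs that are continuous in time at each material point, whereas the energy provides only $L^2$ bounds. The existence theory for such equations has followed four lines:

1. *Regularization* by viscosity or higher order terms; see Kaltenbacher and Krejčí [11] and Krejčí and Monteiro [16].

2. *Monotonicity*, which is available for Prandtl–Ishlinskii operators; see Krejčí [13] for waves, Krejčí and Sprekels [17] for beams, and Guenther et al. [10] for plates. It does not cover the S-shaped loops of ferroelectrics.

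3. *Convexity of the loops*, which yields a second order energy inequality; see Krejčí [14, 15]. The solution has to remain in the range where the loops are convex. Outside this range shocks appear [15, Chapter IV].

4. *Relaxed formulations.* Visintin [20] used hysteresis dissipation to construct weak solutions of second order hyperbolic equations with general Preisach densities. The hysteresis relation is there expressed by a confinement condition and an integrated dissipation inequality. These solutions are not known to be continuous in time, so the Preisach operator itself cannot be applied to them. Measure-valued solutions of quasistatic ferroelectric models were obtained by Kraynyukova and Nesenenko [12].

For scalar first order conservation laws with hysteresis we refer to [1, 9].

To our knowledge, no global existence theorem has been available for an undamped equation of motion with nonconvex Preisach hysteresis, general large data, and the constitutive law in its original pointwise form. Theorem 5.1 gives such a result for flexural oscillations of beams and plates. Theorem 6.1 describes the limit of vanishing viscosity for the rod of [11].

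The proofs rest on three observations. First, a small loop of amplitude $a$ dissipates an energy of order $a^3$ (Rayleigh's law), so that the field has finite cubic variation in time. This is the critical regularity for energy conservation in the sense of Onsager, cf. [6, 8]. Second, at this regularity the defect in the energy balance can be computed exactly. It consists of a jump term and of a signed term that measures the violation of the flow rule. Third, the plate equation does not allow stress and strain to jump simultaneously, and this gives the jump term the same sign. The idea of drawing compactness from hysteresis dissipation comes from [20]. We also borrow the use of stability inequalities from the energetic theory of rate independent systems [18], and Young measures for such systems from [7].

The results have limits. We take the scaling function of [11] independent of the strain. The major loop must stay slightly open at high fields (Remark 2.4). We do not prove uniqueness. For the rod, the change of memory across a shock is estimated but not determined.

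Section 2 states the problem and Section 3 derives the work formula. In Section 4 we let the viscosity tend to zero. Plates are treated in Section 5 and rods in Section 6.

## 2 The model

We fix $R>0$ and $T>0$.

**Definition 2.1.** For $E\in C[0,T]$ and $0<r\le R$, the *play* $\xi_r$ is the unique continuous function with $|E-\xi_r|\le r$ and
$$\xi_r(0)=\max\{E(0)-r,\min\{0,E(0)+r\}\}$$
that is nondecreasing on every interval where $E-\xi_r>-r$ and nonincreasing on every interval where $E-\xi_r<r$. We put $\xi_0=E$. For a density $\psi$ on $(0,R)\times\mathbb R$ let
$$g(r,s)=\int_0^s\psi(r,s')\,ds',\qquad G(r,s)=\int_0^s s'\psi(r,s')\,ds'.$$
The *Preisach operator* and its potential are
$$\mathcal P[E]=\int_0^R g(r,\xi_r)\,dr,\qquad \mathcal U[E]=\int_0^R G(r,\xi_r)\,dr. \tag{2.1}$$

The following hypothesis is in force throughout.

**Hypothesis 2.2.** The density $\psi$ is measurable, and

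- (i) $0<\psi_*\le\psi\le\psi^*$ for some constants $\psi_*,\psi^*$;
- (ii) there is a function $\mu=\mu(r)$ such that $\psi-\mu\in L^1((0,R)\times\mathbb R)$.

We use three known facts, see [4, 15], [11, Section 3], and [5] for the last one.

**Lemma 2.3.**

- (i) We have $|\xi_r(t)-\xi_{r'}(t)|\le|r-r'|$, and the map $E\mapsto\xi_r$ is Lipschitz continuous in $C[0,T]$ with constant $1$.
- (ii) If $E\in W^{1,1}(0,T)$, then
$$E\,\partial_t\mathcal P[E]=\partial_t\,\mathcal U[E]+\int_0^R r\,|\partial_t g(r,\xi_r)|\,dr\quad\text{a.e.} \tag{2.2}$$
- (iii) For $b\ge0$ and $w\in C[0,T]$, the equation $E+b\mathcal P[E]=w$ has a unique solution $E\in C[0,T]$. Two such solutions satisfy $|E_1(t)-E_2(t)|\le2\max_{[0,t]}|w_1-w_2|$.

Comparing $w$ with the function stopped at time $t$, we obtain from (iii) that
$$|E(t')-E(t)|\le2\max_{[t,t']}|w-w(t)|. \tag{2.3}$$
In particular, $E$ is absolutely continuous if $w$ is.

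Let $\rho,\kappa>0$, $c\ge0$ and $e\neq0$ be constants. The strain $\varepsilon$, electric field $E$, stress $\sigma$, dielectric displacement $D$ and free energy $F$ are related by
$$\sigma=c\varepsilon-eE,\qquad D=e\varepsilon+\kappa E+\mathcal P[E],\qquad F=\frac c2\varepsilon^2+\frac\kappa2E^2+\mathcal U[E]. \tag{2.4}$$
This is the law of [11] with $f\equiv1$. As there, $D$ is constant along the poling direction by the Gauss law and is prescribed by the impressed current. The displacement $u$ satisfies $\varepsilon=Lu$ and
$$\rho\frac{d}{dt}\int_\Omega u_t\phi\,dx+\int_\Omega\sigma L\phi\,dx=0\quad\forall\phi\in X,\qquad u(0)=u^0,\quad u_t(0)=u^1. \tag{2.5}$$
We consider two cases.

**(P)** *Beams and plates.* The set $\Omega\subset\mathbb R^N$, $N\in\{1,2\}$, is bounded and open, $L=\Delta$, and $X$ is a closed subspace of $\{\phi\in L^2(\Omega):\Delta\phi\in L^2(\Omega)\}$ containing $C_c^\infty(\Omega)$. This describes the deflection of an elastic plate that carries a thin active layer poled across its thickness, with stretching and rotational inertia neglected. Here $\sigma$ is the bending moment. Clamped and hinged edges are included, as is the cantilever beam.

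**(R)** *Rods.* Here $\Omega=(0,\ell)$, $L=\partial_x$ and $X=\{\phi\in W^{1,2}(0,\ell):\phi(0)=0\}$. This is the problem of [11, Section 4] with a load-free tip and no viscosity.

In both cases the data are
$$u^0\in X,\qquad u^1\in L^2(\Omega),\qquad D\in W^{1,1}(0,T;L^2(\Omega)). \tag{2.6}$$
Through (2.4) they determine the initial values $\varepsilon^0,E^0,\sigma^0\in L^2(\Omega)$, the initial memory $\lambda^0(x):r\mapsto\xi_r(x,0)$, and the initial energy $\mathcal E^0=\int_\Omega(\frac\rho2|u^1|^2+F|_{t=0})\,dx$.

**Remark 2.4.** Hypothesis 2.2 holds for $\psi=\psi_*+\psi_1$, where $\psi_1\ge0$ is any bounded integrable density and $\psi_*>0$ is arbitrarily small. The density used in the simulations of [11] is an example of $\psi_1$. No continuity or shape condition is imposed. The polarization is then $\psi_*RE$ plus a bounded term, so the material saturates up to a change of $\kappa$. However, the two branches of the major loop remain a distance $\psi_*R^2$ apart at high fields.

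## 3 The work done along histories of finite dissipation

Let $\Lambda$ be the set of functions $\lambda:[0,R]\to\mathbb R$ with Lipschitz constant at most $1$, endowed with the sup-norm $\|\cdot\|$. By Lemma 2.3, the memory $r\mapsto\xi_r(t)$ belongs to $\Lambda$. With any *state* $\lambda\in\Lambda$ we associate
$$E=\lambda(0),\qquad p_r=g(r,\lambda(r)),\qquad P=\int_0^Rp_r\,dr,\qquad U=\int_0^RG(r,\lambda(r))\,dr.$$
Note that $|E-\lambda(r)|\le r$.

For two states $\lambda^-,\lambda^+$ and any quantity $z$ we write $[z]=z^+-z^-$ and $\bar z=\frac12(z^++z^-)$. We define
$$\delta=\int_0^Rr\,|[p_r]|\,dr,\qquad S=\bar E[P]-[U]-\delta. \tag{3.1}$$
Thus $\delta$ is the energy dissipated in a direct transition, and $S$ is the part of the work $\bar E[P]$ that is neither stored nor dissipated in this way. We have
$$S+\delta=\int_0^R(\bar E-\bar\lambda(r))[p_r]\,dr+Q,\qquad Q=\int_0^R\!\int_{\lambda^-(r)}^{\lambda^+(r)}(\bar\lambda(r)-s)\,\psi(r,s)\,ds\,dr. \tag{3.2}$$
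Let $\delta_\eta$ be the part of the integral $\delta$ over $0<r<\eta$. In this section, $C$ depends only on $R$ and $\psi$.

**Lemma 3.1.** *Put $a=\|[\lambda]\|$. Then*

- *(i) $\min\{a,a^3\}\le C\delta$;*
- *(ii) $|Q|+|S|\le C\delta$, and $|Q|\le C(\delta_\eta+a\delta/\eta)$ whenever $a\le\eta\le R$;*
- *(iii) $S\le\frac12[E][P]-\frac{\psi_*}2\int_0^R[\lambda]^2\,dr$.*

*Proof.* The function $\varphi=|[\lambda]|$ has Lipschitz constant $2$, and $|[p_r]|\ge\psi_*\varphi(r)$. Let $b=\max_{[0,\eta]}\varphi$. Then $\varphi\ge b/2$ on a subinterval of $[0,\eta]$ of length $\min\{b/4,\eta\}$, so that
$$\int_0^\eta r\varphi\,dr\ge\frac b4\min\{b/4,\eta\}^2. \tag{3.3}$$
The choice $\eta=R$ gives (i).

Let $a\le\eta$. By (3.3),
$$\int_0^\eta\varphi^2dr\le b^3+\int_b^\eta r\varphi\,dr\le65\int_0^\eta r\varphi\,dr,\qquad \int_\eta^R\varphi^2dr\le\frac a\eta\int_\eta^Rr\varphi\,dr.$$
Since $|Q|\le\frac{\psi^*}4\int_0^R\varphi^2dr$, the second bound in (ii) follows. With $\eta=R$ it gives $|Q|\le C\delta$ for $a\le R$.

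For $a>R$ we note that $Q$ does not change if $\psi$ is replaced by $\psi-\mu$. Hence $|Q|\le\frac a2\|\psi-\mu\|_{L^1}\le C\delta$ by (i). The bound on $S$ follows from (3.2) and $|\bar E-\bar\lambda(r)|\le r$.

Finally,
$$S-\tfrac12[E][P]=\int_0^R\Big((E^--\lambda^-(r))[p_r]-r|[p_r]|-\int_{\lambda^-(r)}^{\lambda^+(r)}(s-\lambda^-(r))\,\psi\,ds\Big)dr,$$
and $|E^--\lambda^-(r)|\le r$. This proves (iii). ∎

Suppose that values $D^\pm$ are given as well. We define $\varepsilon^\pm,\sigma^\pm,F^\pm$ by (2.4), with $P^\pm,U^\pm$ in place of $\mathcal P[E],\mathcal U[E]$. Direct computation gives
$$\bar\sigma[\varepsilon]+\bar E[D]=[F]+\delta+S \tag{3.4}$$
and $[\sigma][\varepsilon]+[E][D]=c[\varepsilon]^2+\kappa[E]^2+[E][P]$. Hence Lemma 3.1(iii) implies
$$S\le\frac12\big([\sigma][\varepsilon]+[E][D]\big)-\frac{\psi_*}2\int_0^R[\lambda]^2\,dr. \tag{3.5}$$

We now consider time dependent states. To keep track of the initial state we work on $I=(-1,T)$. Let $Y=L^1(I;\Lambda)$, which is a complete separable metric space. For $\lambda\in Y$ we write $\xi_r(t)=\lambda(t)(r)$ and $p_r(t)=g(r,\xi_r(t))$. No relation between $\xi_r$ and $E=\xi_0$ is assumed beyond $\lambda(t)\in\Lambda$.

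**Definition 3.2.** The *dissipation* of $\lambda\in Y$ is the measure $\mathcal D_\lambda=\int_0^Rr\,|dp_r|\,dr$ on $I$, where $|dp_r|$ is the variation of the distributional time derivative of $p_r$. We call $\lambda$ a *history* if $\mathcal D_\lambda(I)<\infty$.

**Lemma 3.3.** *Every history has a right-continuous representative with one-sided limits at all points of $\bar I$, and*
$$\delta(\lambda(t),\lambda(t'))\le\mathcal D_\lambda((t,t'])\quad\text{for }t<t'. \tag{3.6}$$
*For continuous $\chi\ge0$, the functional $\lambda\mapsto\int\chi\,d\mathcal D_\lambda$ is lower semicontinuous on $Y$. The sublevel sets of $\|\lambda\|_{L^1}+\mathcal D_\lambda(I)$ are compact in $Y$.*

*Proof.* By Fubini's theorem, (3.6) holds for $t,t'$ outside a null set. Lemma 3.1(i) then yields the one-sided limits, and (3.6) extends to the right-continuous representative. Lower semicontinuity follows from that of each $|dp_r|$ and Fatou's lemma.

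On a sublevel set, Lemma 3.1(i) bounds $\sup_t\|\lambda(t)\|$, so all values lie in a compact subset of $\Lambda$. It also gives $\int\|\lambda(t+h)-\lambda(t)\|^3dt\le C'h$ uniformly on the set. The Kolmogorov–Riesz criterion yields compactness. ∎

We always use this representative. For a history $\lambda$ with set of continuity times $I_\lambda$, and a Borel set $B\subset I$, put
$$\mathcal N_\lambda(B)=\int_0^R\!\int_{B\cap I_\lambda}\big(r\,|dp_r|-(E-\xi_r)\,dp_r\big)\,dr,$$
$$\mathcal S_\lambda(B)=\sum_{t\in B}S(\lambda(t-),\lambda(t))-\mathcal N_\lambda(B).$$
The measure $\mathcal N_\lambda$ is nonnegative and has no atoms. It vanishes exactly when the flow rule $(E-\xi_r)\,dp_r=r|dp_r|$ holds on $I_\lambda$ for a.e. $r$. By Lemma 3.1(ii), $|\mathcal S_\lambda|\le C\mathcal D_\lambda$.

The main result of this section is the following work formula.

**Proposition 3.4.** *For every history $\lambda$ and every $\chi\in C_c(I)$,*
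$$\lim_{h\searrow0}\frac1h\int_I\chi(t)\,(\delta+S)(\lambda(t),\lambda(t+h))\,dt=\int_I\chi\,d(\mathcal D_\lambda+\mathcal S_\lambda). \tag{3.7}$$
*The expression under the limit is bounded in modulus by $C\sup|\chi|\,\mathcal D_\lambda(I)$.*

*Proof.* The bound follows from Lemma 3.1(ii) and (3.6). We treat the two terms of (3.2) separately.

Put $y_r=E-\xi_r$. The first term contributes
$$\int_0^R\!\int_I\Big(\frac1h\int_{\tau-h}^\tau\chi(t)\frac{y_r(t)+y_r(t+h)}2\,dt\Big)dp_r(\tau)\,dr.$$
The inner average is bounded by $r\sup|\chi|$ and tends to $\chi(\tau)\frac12(y_r(\tau-)+y_r(\tau))$. By dominated convergence, the contribution tends to
$$\int_{I_\lambda}\chi\,d(\mathcal D_\lambda-\mathcal N_\lambda)+\sum_\tau\chi(\tau)\,(\delta+S-Q)(\lambda(\tau-),\lambda(\tau)).$$

It remains to show that the second term contributes $\sum_\tau\chi(\tau)Q(\lambda(\tau-),\lambda(\tau))$. This series converges absolutely by Lemma 3.1(ii). Fix $0<2\theta\le\eta\le R$, and let $\tau_1,\dots,\tau_k$ be the finitely many times at which $\lambda$ jumps by at least $\theta$.

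As $h\to0$, the intervals $[\tau_j-h,\tau_j)$ contribute the corresponding terms of the series. For small $h$, all other $t$ satisfy $\|\lambda(t+h)-\lambda(t)\|\le2\theta$. By Lemma 3.1(ii), their contribution is at most
$$C\sup|\chi|\,\Big(\int_0^\eta r\,|dp_r|(I)\,dr+\frac\theta\eta\,\mathcal D_\lambda(I)\Big).$$
We let $h\to0$, then $\theta\to0$, and then $\eta\to0$. ∎

Formula (3.7) also shows that $\mathcal S_\lambda$ depends measurably on $\lambda$.

## 4 The vanishing viscosity limit

This section applies to both cases (P) and (R). We write $\Omega_T=\Omega\times(0,T)$ and $v=u_t$. Constants may now depend on the data, but not on the viscosity $\nu\in(0,1)$.

The viscous problem consists of (2.4) and (2.5), with $\sigma$ in (2.5) replaced by $\Sigma_\nu=\sigma_\nu+\nu\,\partial_t\varepsilon_\nu$. We denote its memory at $x$ by $\lambda_\nu(x)\in Y$. For $t<0$ we set $\lambda_\nu(x)(t)=\lambda^0(x)$ and $D(t)=D(0)$.

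**Lemma 4.1.** *The viscous problem has a unique solution with $v_\nu\in L^2(0,T;X)\cap C([0,T];L^2(\Omega))$, and*
$$\int_\Omega\Big(\frac\rho2v_\nu^2(t)+F_\nu(t)+\mathcal D_{\lambda_\nu(x)}([0,t])\Big)dx+\nu\int_0^t\!\!\int_\Omega|\partial_t\varepsilon_\nu|^2=\mathcal E^0+\int_0^t\!\!\int_\Omega E_\nu D_t. \tag{4.1}$$
*The left-hand side is bounded, and $v_\nu,\varepsilon_\nu,E_\nu,\sigma_\nu$ are bounded in $L^\infty(0,T;L^2(\Omega))$.*

*Proof.* We follow [11, Section 4]. By Lemma 2.3(iii), the map $\varepsilon\mapsto\sigma$ is causal and Lipschitz continuous at each $x$. Compute $\sigma$ from a given $\hat u$ with $\hat u(0)=u^0$, and solve the resulting linear parabolic equation for $v$. Differences of two such solutions satisfy
$$\|v\|^2_{L^2(0,t;X)}\le C_\nu\int_0^t\|\hat u_t\|^2_{L^2(0,\tau;X)}\,d\tau,$$
so an iterate of $\hat u_t\mapsto v$ is a contraction.

By (2.3), $E_\nu(x,\cdot)$ is absolutely continuous for a.e. $x$. Testing by $v_\nu$ and using (2.2) gives (4.1). The bounds follow because $F_\nu\ge\frac\kappa2E_\nu^2$ and $|\varepsilon_\nu|\le C(1+|E_\nu|+|D|)$. ∎

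Along a subsequence of any sequence $\nu\to0$, these functions converge weakly-* to limits $v=u_t$, $\varepsilon=Lu$, $E$ and $\sigma$. Since $\nu\,\partial_t\varepsilon_\nu\to0$ in $L^2(\Omega_T)$, the limit satisfies (2.5). The functions $v$ and $\varepsilon$ are weakly continuous from $[0,T]$ to $L^2(\Omega)$.

To follow the memory we use Prokhorov's theorem for Young measures [2, 19]. Suppose that $\int_\Omega H(\lambda_\nu(x))\,dx$ is bounded for some $H\ge0$ with compact sublevel sets in $Y$. Then there are a subsequence and a measurable family of probability measures $\pi_x$ on $Y$ such that
$$\liminf_{\nu\to0}\int_\Omega\Phi(x,\lambda_\nu(x))\,dx\ge\int_\Omega\langle\Phi(x,\lambda)\rangle\,dx,\qquad\langle\,\cdot\,\rangle=\int_Y\cdot\ d\pi_x(\lambda), \tag{4.2}$$
for every jointly measurable $\Phi\ge0$ that is lower semicontinuous in $\lambda$. If $\Phi$ is continuous in $\lambda$ and $\Phi(x,\lambda_\nu(x))$ is uniformly integrable, then the limit exists and equality holds, whatever the sign of $\Phi$.

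The theorem applies by Lemmas 3.3 and 4.1. We obtain $\int_\Omega\langle\mathcal D_\lambda(I)\rangle\,dx<\infty$, and $\pi_x$-a.e. $\lambda$ is a history equal to $\lambda^0(x)$ for $t<0$. We denote by $E^\lambda,\varepsilon^\lambda,\sigma^\lambda,F^\lambda$ the functions of time determined by $\lambda$ and $D(x,\cdot)$. The first three depend continuously on $\lambda$ in $L^1(I)$, so
$$\varepsilon=\langle\varepsilon^\lambda\rangle,\qquad E=\langle E^\lambda\rangle.$$
The stress needs no averaging.

**Lemma 4.2.** *For a.e. $x$ and $\pi_x$-a.e. $\lambda$ we have $\sigma^\lambda=\sigma(x,\cdot)$ on $(0,T)$. Moreover, $\sigma_\nu\to\sigma$ in measure on $\Omega_T$.*

*Proof.* Let $\zeta\in C_c^\infty(0,T)$. By the equation of motion, $\int\Sigma_\nu\zeta\,dt$ is bounded in $L^2(\Omega)$ together with its Laplacian in case (P), and with its derivative in case (R). It is therefore bounded in $W^{1,2}_{loc}(\Omega)$, and $\int\sigma_\nu\zeta\,dt\to\int\sigma\zeta\,dt$ in $L^2_{loc}(\Omega)$.

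Apply (4.2) to $\Phi=\min\{1,|\int(\sigma^\lambda-\sigma)\zeta\,dt|\}$ for a countable dense set of functions $\zeta$. This gives the first assertion. The second follows with $\Phi=\min\{1,\|\sigma^\lambda-\sigma\|_{L^1(0,T)}\}$. ∎

Lemma 3.1(i) gives $\sup_t\|\lambda(t)\|\le\|\lambda^0(x)\|+C(1+\mathcal D_\lambda(I))$. Hence, for a.e. $x$, the functions $\sigma(x,\cdot)$ and $\varepsilon(x,\cdot)=\langle\varepsilon^\lambda\rangle$ are right-continuous with left limits. At every time $[\varepsilon]=\langle[\varepsilon^\lambda]\rangle$, and
$$\sup_t(|\sigma|+|\varepsilon|)\in L^1(\Omega). \tag{4.3}$$
We define finite measures $\mathcal D$ and $\mathcal S$ on $\Omega\times I$ by integrating $\mathcal D_\lambda$ and $\mathcal S_\lambda$ with respect to $d\pi_x\,dx$. We also put
$$W=\frac\rho2v^2+\langle F^\lambda\rangle,\qquad\mathcal E(t)=\int_\Omega W\,dx.$$
By (4.2), $W\in L^1(\Omega_T)$.

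**Proposition 4.3.** *Let $\chi\in C_c^\infty(0,T)$ be independent of $x$, or, in case (R), let $\chi\in C_c^\infty(\Omega_T)$. Then*
$$\int_{\Omega_T}\big(W\chi_t-\sigma v\chi_x+ED_t\chi\big)\,dx\,dt=\int_{\Omega_T}\chi\,d(\mathcal D+\mathcal S). \tag{4.4}$$

*Proof.* We test (2.5) by $\chi(t)\,(u(t+h)-u(t-h))/(2h)$, which belongs to $L^\infty(0,T;X)\cap W^{1,\infty}(0,T;L^2(\Omega))$. Brackets and bars refer to the times $t$ and $t+h$.

The inertial term equals
$$-\rho\int_{\Omega_T}\chi_t\,v\,\frac{u(t+h)-u(t-h)}{2h}+\frac\rho2\int_{\Omega_T}\frac{[\chi]}h\,v(t)\,v(t+h),$$
and tends to $-\frac\rho2\int\chi_tv^2$.

The stress term equals
$$\frac1h\int_{\Omega_T}\chi\,\bar\sigma[\varepsilon]+\frac12\int_{\Omega_T}\frac{[\chi]}h\,\sigma(t+h)[\varepsilon]+\int_{\Omega_T}\chi_x\,\sigma\,\frac{u(t+h)-u(t-h)}{2h}.$$
The second integral tends to zero by continuity of translations in $L^2$. The third tends to $\int\chi_x\sigma v$. In the first, Lemma 4.2 and (3.4) give
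$$\bar\sigma[\varepsilon]=\langle\bar\sigma^\lambda[\varepsilon^\lambda]\rangle=[\langle F^\lambda\rangle]-\bar E[D]+\langle\delta+S\rangle.$$
By Proposition 3.4 and dominated convergence with respect to $d\pi_x\,dx$, the first integral tends to
$$-\int_{\Omega_T}\chi_t\langle F^\lambda\rangle-\int_{\Omega_T}\chi ED_t+\int_{\Omega_T}\chi\,d(\mathcal D+\mathcal S).$$
Adding the limits gives (4.4). ∎

**Lemma 4.4.** *For a.e. $x$, $\pi_x$-a.e. history is continuous at $t=0$. For a.e. $t$ we have $\mathcal S(\Omega\times(0,t])\ge0$ and*
$$\mathcal E(t)+(\mathcal D+\mathcal S)(\Omega\times(0,t])=\mathcal E^0+\int_0^t\!\!\int_\Omega ED_t. \tag{4.5}$$

*Proof.* By (4.4) there is a constant $K$ such that, for a.e. $t$,
$$\mathcal E(t)+\mathcal D(\Omega\times[0,t])-\int_0^t\!\!\int_\Omega ED_t=K-\mathcal S(\Omega\times(0,t]).$$
Integrate (4.1) against a nonnegative test function of time, and use (4.2) and Lemma 3.3. This shows that the left-hand side is at most $\mathcal E^0$ for a.e. $t$. Letting $t\to0$ gives $K\le\mathcal E^0$.

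On the other hand, apply (3.4)–(3.6) to the states $\lambda^0(x)$ and $\lambda(t)$. We obtain
$$F^\lambda(t)+\mathcal D_\lambda([0,t])\ge F|_{t=0}+\sigma^0(\varepsilon^\lambda(t)-\varepsilon^0)+E^0(D(t)-D(0))+\frac{\psi_*}2\int_0^R|\lambda(t)-\lambda^0|^2dr.$$
We integrate with respect to $d\pi_x\,dx$ and let $t\to0$. The weak continuity of $v$ and $\varepsilon$ and Fatou's lemma give
$$K\ge\mathcal E^0+\frac{\psi_*}2\int_\Omega\Big\langle\int_0^R|\lambda(0)-\lambda^0|^2dr\Big\rangle dx.$$
Thus $K=\mathcal E^0$ and there is no initial jump. All assertions follow. ∎

Let $J_x\subset(0,T)$ be the countable set of jump times of $\sigma(x,\cdot)$. We call $J=\{(x,t):t\in J_x\}$ the *shock set*.

**Lemma 4.5.**

- *(i) On $J$, the measure $\mathcal S$ is the integral over $x$ of point masses $\langle S\rangle$ at the times $t\in J_x$. These satisfy $\langle S\rangle<\frac12[\sigma][\varepsilon]$.*
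- *(ii) On $\Omega_T\setminus J$ we have $\mathcal S\le0$.*
- *(iii) Suppose that $\mathcal S$ vanishes on $\Omega_T\setminus J$. Then, for a.e. $x$, $\pi_x$-a.e. history is continuous outside $J_x$ and satisfies*
$$(E^\lambda-\xi_r)\,dp_r=r\,|dp_r|\quad\text{on }(0,T)\setminus J_x,\ \text{for a.e. }r. \tag{4.6}$$
*On $[0,t_x)$, where $t_x=\inf(J_x\cup\{T\})$, these histories all coincide, $E(x,\cdot)$ is continuous, and (2.4) holds.*

*Proof.* Since $D(x,\cdot)$ is continuous, (3.5) and Lemma 4.2 give
$$S<\tfrac12[\sigma][\varepsilon^\lambda]$$
at every jump of $\lambda$ in $(0,T)$. At a time $t\in J_x$, almost every history jumps, and averaging proves (i). At jumps outside $J_x$ we get $S<0$. Together with $\mathcal N_\lambda\ge0$, this proves (ii).

Under the assumption of (iii), there are therefore no jumps outside $J_x$, and $\mathcal N_\lambda=0$. This is (4.6). On $[0,t_x)$ it says that $p_r$, and hence $\xi_r$, is nondecreasing where $E^\lambda-\xi_r>-r$ and nonincreasing where $E^\lambda-\xi_r<r$. Also $\lambda(0)=\lambda^0(x)$ by Lemma 4.4. So $\xi_r$ is the play of the continuous input $E^\lambda$ for a.e. $r$, and by continuity for all $r$. Consequently
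$$(c\kappa+e^2)E^\lambda+c\,\mathcal P[E^\lambda]=cD-e\sigma. \tag{4.7}$$
The right-hand side does not depend on $\lambda$. By Lemma 2.3(iii), neither does $E^\lambda$. ∎

## 5 Flexural oscillations of a piezoelectric plate

**Theorem 5.1.** *Let Hypothesis 2.2 hold and consider case (P). For all data (2.6) there exist*
$$u\in L^\infty(0,T;X)\cap W^{1,\infty}(0,T;L^2(\Omega)),\qquad E\in L^\infty(0,T;L^2(\Omega))\cap L^1(\Omega;C[0,T])$$
*such that the equation of motion (2.5) holds, and the constitutive law (2.4) with $\varepsilon=\Delta u$ holds for a.e. $x$ and all $t$. For a.e. $t$,*
$$\int_\Omega\Big(\frac\rho2u_t^2(t)+F(t)+\int_0^Rr\operatorname*{Var}_{[0,t]}g(r,\xi_r)\,dr\Big)dx=\mathcal E^0+\int_0^t\!\!\int_\Omega ED_t. \tag{5.1}$$
*Every sequence $\nu\to0$ has a subsequence along which $\partial_tu_\nu$, $\Delta u_\nu$ and $E_\nu$ converge to such a solution strongly in $L^2(\Omega_T)$.*

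The missing ingredient is a statement about the linear equation of motion alone.

**Proposition 5.2.** *Let $N\le2$. Let $\sigma,\varepsilon$ be measurable on $\Omega\times[0,T]$, right-continuous with left limits in $t$, and satisfy (4.3) and*
$$\rho\,\varepsilon_{tt}+\Delta^2\sigma=0\quad\text{in the sense of distributions.}$$
*Then, for a.e. $x$, we have $[\sigma][\varepsilon]=0$ at every $t\in(0,T)$.*

*Proof.* We use the following elliptic fact. If a family of functions is bounded in $L^1_{loc}$ together with its bilaplacians, then it has continuous representatives that are precompact for locally uniform convergence. Indeed, each function is locally the sum of a biharmonic function and a convolution with the fundamental solution of $\Delta^2$, which is continuous for $N\le2$.

In particular, $x\mapsto\int\sigma\zeta\,dt$ has a continuous representative for every $\zeta\in C_c^\infty(0,T)$. The two agree at all Lebesgue points of the map $x\mapsto\sigma(x,\cdot)\in L^1(0,T)$.

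*Step 1: choice of the point.* Regard $x\mapsto(\sigma,\varepsilon)(x,\cdot)$ as a map into the Skorokhod space. There, two functions are close if they become uniformly close after a time change that is uniformly close to the identity. This space is separable and its Borel sets are generated by point evaluations [3, Section 12]. The map is thus measurable.

By the theorems of Lusin and Lebesgue, a.e. $x_0$ belongs to a compact set $K$ of the above Lebesgue points on which the map is continuous, and
$$\int_{B(x_0,h)\setminus K}\big(1+\sup_t(|\sigma|+|\varepsilon|)\big)\,dx=o(h^N). \tag{5.2}$$
Fix such an $x_0$ and a time $t_0$ with $[\sigma]\neq0$. Below, $\sigma^-,\varepsilon^-,[\sigma],[\varepsilon]$ are the values at $(x_0,t_0)$. We show that $[\varepsilon]=0$.

*Step 2: parabolic blow-up.* Put $K_h=(K-x_0)/h$ and
$$\theta_h(y,s)=\frac{\sigma(x_0+hy,t_0+h^2s)-\sigma^-}{[\sigma]},\qquad\gamma_h(y,s)=\varepsilon(x_0+hy,t_0+h^2s)-\varepsilon^-.$$
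Then $\rho\,\partial_s^2\gamma_h+[\sigma]\Delta^2\theta_h=0$. By continuity on $K$, there are numbers $\tau_h(y)$ with $\tau_h(0)=0$ such that
$$|\theta_h-1_{\{s\ge\tau_h(y)\}}|+|\gamma_h-[\varepsilon]\theta_h|\to0 \tag{5.3}$$
uniformly for $y\in K_h$ and $(y,s)$ in bounded sets. Here $\tau_h(y)$ is the rescaled time that the time change sends to $t_0$.

By (5.2), the complement of $K_h$ is negligible in $L^1_{loc}$. Along a subsequence, therefore, $\theta_h\rightharpoonup\theta$ and $\gamma_h\rightharpoonup[\varepsilon]\theta$ weakly in $L^1_{loc}$. The elliptic fact shows that $\int\theta_h\zeta\,ds$ converges locally uniformly in $y$, for every $\zeta\in C_c^\infty(\mathbb R)$.

Given $y$, choose $y_h\in K_h$ with $y_h\to y$, taking $y_h=0$ if $y=0$. Let $\tau(y)\in[-\infty,\infty]$ be a cluster point of $\tau_h(y_h)$. By (5.3), the uniform limit at $y$ equals $H(\tau(y))$, where $H(s)=\int_s^\infty\zeta$.

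Thus $H(\tau)$ is continuous for every $\zeta$. Since $\tau(0)=0$, the function $\tau$ is continuous with $|\tau|<1$ in a ball $B$ around the origin. Passing to the limit in the equation tested by $\zeta$, we obtain
$$[\sigma]\,\Delta^2H(\tau)+\rho[\varepsilon]\,H''(\tau)=0\quad\text{in }B. \tag{5.4}$$

*Step 3: rigidity.* Every polynomial agrees on $[-1,1]$ with some admissible $H$. The choice $H(s)=s$ shows that $\tau$ is biharmonic, hence smooth. For $y_0\in B$, take $H(s)=(s-\tau(y_0))^4$ and evaluate (5.4) at $y_0$. This gives $24[\sigma]\,|\nabla\tau(y_0)|^4=0$, so $\tau$ is constant in $B$. Finally, $H(s)=s^2$ gives $[\varepsilon]=0$. ∎

*Proof of Theorem 5.1.* Consider the limit constructed in Section 4, extended to $t=T$ by left limits. Applying $\Delta$ to $\rho u_{tt}+\Delta\sigma=0$, we see that Proposition 5.2 applies.

By Lemma 4.5(i), $\langle S\rangle<0$ at every $t\in J_x$ for a.e. $x$. With Lemma 4.5(ii), this gives $\mathcal S\le0$ on $\Omega_T$. But $\mathcal S(\Omega\times(0,t])\ge0$ for a.e. $t$ by Lemma 4.4. Hence $\mathcal S=0$, and $J_x$ is empty for a.e. $x$.

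Lemma 4.5(iii) now shows that $\pi_x$ is a Dirac measure, that $E(x,\cdot)$ is continuous, and that (2.4) holds. The bound on $\sup_t\|\lambda(t)\|$ gives $E\in L^1(\Omega;C[0,T])$, and (4.5) becomes (5.1).

To prove strong convergence, integrate (4.1) and (5.1) over $t\in(0,T)$. The right-hand sides converge, and each term on the left is lower semicontinuous. Hence each term converges. In particular, the $L^2(\Omega_T)$ norms of $v_\nu$ and $E_\nu$ converge, so these functions converge strongly. Since $\pi_x$ is a Dirac measure, $\varepsilon_\nu\to\varepsilon$ in measure. The bound $|\varepsilon_\nu|\le C(1+|E_\nu|+|D|)$ then gives convergence in $L^2(\Omega_T)$. ∎

## 6 Longitudinal oscillations of a piezoelectric rod

For the rod, the equation of motion admits moving discontinuities, and Proposition 5.2 has no counterpart. The energy released at a shock could in principle compensate for a violation of the flow rule elsewhere. We exclude this by localizing the energy inequality.

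**Theorem 6.1.** *Let Hypothesis 2.2 hold and consider case (R) with data (2.6). Every sequence $\nu\to0$ has a subsequence along which $\partial_tu_\nu\to u_t$ and $\sigma_\nu\to\sigma$ strongly in $L^2_{loc}(\Omega_T)$, where $u,\sigma$ satisfy (2.5). For a.e. $x$, the stress $\sigma(x,\cdot)$ has one-sided limits. There is a probability measure $\pi_x$ on histories that start from $\lambda^0(x)$ and all produce this stress, with $u_x=\langle\varepsilon^\lambda\rangle$. Moreover, for a.e. $x$:*

- *(i) Almost every history is continuous outside the countable set $J_x$ of shock times and satisfies the Preisach flow rule (4.6) there.*
- *(ii) On $[0,\inf(J_x\cup\{T\}))$ the history is unique and (2.4) holds in the classical sense.*
- *(iii) At every shock, $0\le\langle S\rangle<\frac12[\sigma][u_x]$.*

*The local energy balance*
$$W_t-(\sigma u_t)_x+\mathcal D+\mathcal S=ED_t \tag{6.1}$$
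*holds in the sense of distributions. The additional dissipation $\mathcal S$ is nonnegative and concentrated on the shock set.*

*Proof.* *Step 1: strong convergence of the stress.* Fix $T'<T$ and work on $\Omega_{T'}$. For $\nu\le h\le\min\{1,T-T'\}$ put
$$\Sigma^h_\nu=\frac1h\int_t^{t+h}\Sigma_\nu\,d\tau,\qquad\omega_h=\max_{[t,t+h]}|\sigma_\nu-\sigma_\nu(t)|+|\varepsilon_\nu(t+h)-\varepsilon_\nu(t)|.$$
Since $\nu\le h$, we have $|\sigma_\nu-\Sigma_\nu^h|\le\omega_h$ and $\|\Sigma_\nu^h(t)\|_{L^2}\le C$. The equation of motion gives $\|\partial_x\Sigma_\nu^h(t)\|_{L^2}\le C/h$. By interpolation,
$$|\sigma_\nu|\le C_1h^{-1/2}+\omega_h. \tag{6.2}$$

Lemma 3.1(i) and (3.6) yield
$$\omega_h\le C_2\Big(1+\mathcal D_{\lambda_\nu(x)}([t,t+h])+\int_t^{t+h}|D_t|\,d\tau\Big).$$
Hence $\int_{\Omega_{T'}}(\omega_h-C_2)^+\le Ch$. Choosing $h=(2C_1/A)^2$ in (6.2), we obtain
$$|\{|\sigma_\nu|>A\}|\le CA^{-3}\qquad\text{for }A_0\le A\le A_\nu:=2C_1\nu^{-1/2},$$
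with $A_0$ independent of $\nu$.

Where $|\sigma_\nu|>A_\nu$, inequality (6.2) with $h=\nu$ gives $|\sigma_\nu|\le2\omega_\nu$. By (2.3),
$$\omega_\nu\le C\int_t^{t+\nu}(|\partial_t\varepsilon_\nu|+|D_t|)\,d\tau,$$
and this tends to zero in $L^2(\Omega_{T'})$ by (4.1). Altogether,
$$\limsup_{\nu\to0}\int_{\Omega_{T'}\cap\{|\sigma_\nu|>A\}}\sigma_\nu^2\le\frac CA .$$
With Lemma 4.2 we conclude that $\sigma_\nu\to\sigma$, and hence $\Sigma_\nu\to\sigma$, in $L^2(\Omega_{T'})$.

*Step 2: convergence of the energy density.* Let $\chi\in C_c^\infty(\Omega_T)$. Testing by $\chi u_\nu$ gives
$$\rho\int_{\Omega_T}\chi v_\nu^2=\int_{\Omega_T}\big(\Sigma_\nu(\chi\varepsilon_\nu+\chi_xu_\nu)-\rho\chi_tv_\nu u_\nu\big).$$
The limit satisfies the same identity. Since $\Sigma_\nu$ and $u_\nu$ converge strongly, so does $v_\nu$ in $L^2_{loc}(\Omega_T)$.

Every state satisfies $P\operatorname{sign}E\ge-C$. The relation (4.7), which also holds for the viscous solution, therefore gives $|E_\nu|\le C(1+|\sigma_\nu|+|D|)$. It follows that $F_\nu\le C(1+\sigma_\nu^2+D^2)$ is uniformly integrable on $\Omega_{T'}$. Applying the equality case of (4.2) to truncations of $F^\lambda$, we find that $F_\nu\rightharpoonup\langle F^\lambda\rangle$ in $L^1(\Omega_{T'})$.

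*Step 3: the local energy inequality.* Let $\chi\ge0$. Testing by $\chi v_\nu$ and using (2.2), we obtain
$$\int_{\Omega_T}\Big(\big(\tfrac\rho2v_\nu^2+F_\nu\big)\chi_t-\Sigma_\nu v_\nu\chi_x+E_\nu D_t\chi\Big)\ge\int_\Omega\int\chi\,d\mathcal D_{\lambda_\nu(x)}\,dx.$$
By Steps 1 and 2, the left-hand side converges to that of (4.4), which equals $\int\chi\,d(\mathcal D+\mathcal S)$. By Lemma 3.3 and (4.2), the lower limit of the right-hand side is at least $\int\chi\,d\mathcal D$. Hence $\mathcal S\ge0$ on $\Omega_T$.

Lemma 4.5(ii) now shows that $\mathcal S$ vanishes outside $J$. Assertions (i) and (ii) follow from Lemma 4.5(iii), and (iii) follows from Lemma 4.5(i). Equation (6.1) is (4.4). ∎

The inequality $\langle S\rangle\ge0$ restricts what can happen to the memory inside a shock. A monotone passage of the field from $E^-$ to $E^+$ would produce the state
$$\hat\lambda(r)=\max\{E^+-r,\min\{E^++r,\lambda^-(r)\}\}.$$
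In the mean, the actual state differs from $\hat\lambda$ only at second order in the shock strength.

**Corollary 6.2.** *Assume in addition that $|\psi(r,s)-\psi(r,s')|\le M|s-s'|$. Then, for a.e. $x$ and every $t\in J_x$,*
$$\Big\langle|[E^\lambda]|\int_0^R|\lambda^+-\hat\lambda|\,dr\Big\rangle\le\frac{MR}{6\psi_*}\big\langle|[E^\lambda]|^3\big\rangle.$$

*Proof.* Consider one history, and suppose that $[E]\ge0$; the other case is symmetric. Then $\hat\lambda=\max\{E^+-r,\lambda^-\}$, and
$$S=\int_0^RS_r\,dr,\qquad S_r=\int_{\lambda^-}^{\lambda^+}(\bar E-s-r\operatorname{sign}[\lambda])\,\psi\,ds.$$

If $\lambda^+<\hat\lambda$, then $\hat\lambda=\lambda^-\le E^-+r$, and $S_r\le-\frac{\psi_*}2[E]\,|\lambda^+-\hat\lambda|$.

If $\lambda^+\ge\hat\lambda$, the integral over $(\hat\lambda,\lambda^+)$ obeys the same bound, because $s\ge E^+-r$ there. The remaining interval $(\lambda^-,\hat\lambda)$ is either empty or a right-hand portion of $(E^--r,E^+-r)$. Put $s_0=\bar E-r$. Since $\int_{\lambda^-}^{\hat\lambda}(s_0-s)\,ds\le0$, we have
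$$\int_{\lambda^-}^{\hat\lambda}(s_0-s)\,\psi\,ds\le M\int_{s_0-[E]/2}^{s_0+[E]/2}(s-s_0)^2\,ds=\frac M{12}[E]^3.$$

In all cases, therefore,
$$S\le\frac{MR}{12}|[E]|^3-\frac{\psi_*}2|[E]|\int_0^R|\lambda^+-\hat\lambda|\,dr.$$
We average and use Theorem 6.1(iii). ∎
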